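\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cF{\mathcal F}
\newcommand\cU{\mathcal U}

\title{Random B-trees are half empty above the leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60J80, 68P05}

\begin{document}

\begin{abstract}
Yao's urn analysis shows that the leaves of a random B-tree of large order are,
on average, a fraction $\log2$ full. We prove that the levels above the leaves
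obey a different law. If the nodes have between $m$ and $2m-1$ children and
$2\le k\le m^{1/20}$, then almost every node on level $k$ is the root of a
complete $m$-ary tree, the sparsest shape allowed. Thus the storage
utilization of these levels tends to $1/2$. We find their mean degree up to
$O(\sqrt m)$; the correction comes from the maximum of a branching random walk.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A \emph{B-tree} \cite{BM} with parameter $m\ge2$ is a plane tree whose vertices
are arranged in levels. The vertices on level $0$ are the \emph{gaps} between
the stored keys. The vertices on higher levels are called \emph{nodes}, and
those on level $1$ are the \emph{leaves}. A node on level $k$ has its children
on level $k-1$, and unless it is the root, their number lies between $m$ and
$2m-1$. A node with $d$ children stores $d-1$ keys. The case $m=2$ gives 2--3
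trees.

Inserting a key replaces one gap by two. A node that thereby gets $2m$ children
\emph{splits}: it is replaced by two nodes, its \emph{halves}, which take the
first $m$ and the last $m$ children. Its parent gains a child and may split in
turn. (We imagine a chain of nodes with one child each above the root, so that
the root needs no separate rule.) In a \emph{random} B-tree each key goes to a
uniformly chosen gap, as happens when the keys arrive in random order.

Let $N_k(n)$ be the number of nodes on level $k$ when the tree has $n$ gaps.
The subtrees hanging from level $k$ evolve as a balanced P\'olya urn, and
therefore the deterministic limits
\begin{equation}\label{ak}
a_k:=\lim_{n\to\infty}N_k(n)/n,\qquad d_k:=a_{k-1}/a_k\qquad(a_0:=1)
\end{equation}
exist a.s.; see Lemma~\ref{Lurn}. The number $d_k$ is the mean degree on level
$k$, and $(d_k-1)/(2m-2)$ is the \emph{storage utilization} of that level.
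Clearly $m\le d_k\le 2m-1$.

The analysis of these urns, known as fringe analysis, was begun by Yao
\cite{Yao}. He found, with $H_i$ the harmonic numbers,
\begin{equation}\label{yao}
d_1=2m(H_{2m}-H_m)\sim 2m\log2 ,
\end{equation}
so that for large $m$ the leaves are about $69\%$ full. The problem has since
motivated much of the theory of balanced urns. Bagchi and Pal \cite{BP} proved
asymptotic normality for the leaves of 2--3 trees by computing moments; see
also Aldous, Flannery and Palacios \cite{AFP}. Janson and Pouyanne \cite{JP}
showed that all moments converge for every small irreducible balanced urn.
Chauvin, Gardy, Pouyanne and Ton-That \cite{Burns} showed that the urn of
leaves is small for $m\le59$, and has oscillating non-normal fluctuations for
$m\ge60$.

Much less is known above the leaves. The general theorems, such as those in
\cite{J04,JP}, express everything through the eigenvalues and eigenvectors of
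the replacement matrix. The urn for level $k$ has at least $m^{m^{k-1}}$
colours, and even its first eigenvector has been found only in the smallest
cases. For 2--3 trees, Yao \cite{Yao} treated level 2, and Eisenbarth, Ziviani,
Gonnet, Mehlhorn and Wood \cite{EZGMW} level 3; the values are $d_1=7/3$ and
$d_2\approx d_3\approx2.35$. See \cite{BY} for a survey. For large $m$, the
customary estimate treats every level like the first and takes
$d_k\approx2m\log2$. As far as we know, the asymptotics of $d_k$ as
$m\to\infty$ have not been determined for any $k\ge2$.

We determine them here, and the customary estimate turns out to be wrong. Call
a node on level $k$ \emph{complete} if it has exactly $m^{k-1}$ leaves below
it. Equivalently, the node and all its descendants above the leaves have
exactly $m$ children. Let $p_k$ be the limit, as $n\to\infty$, of the
proportion of complete nodes on level $k$. All implicit constants below are
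absolute, and $\log$ is the natural logarithm.

\begin{theorem}\label{T1}
As $m\to\infty$, uniformly for $2\le k\le m^{1/20}$,
\[
p_k=1-O\bigl(m^{-1/6}\bigr).
\]
\end{theorem}

Thus, if the contents of the leaves are ignored, the first eigenvector of the
urn is concentrated on a single shape.

\begin{theorem}\label{T2}
As $m\to\infty$,
\begin{equation}\label{d2}
d_2=m+\sqrt{\frac m{\log2}}\,\Bigl(\log m-\frac34\log\log m+O(1)\Bigr),
\end{equation}
and, uniformly for $3\le k\le m^{1/20}$,
\begin{equation}\label{dk}
d_k=m+\sqrt{\frac m{\log2}}\,\bigl(\log m+O(1)\bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
As $m\to\infty$, uniformly for $2\le k\le m^{1/20}$, the storage utilization of
level $k$ tends to $1/2$, and $a_k\sim m^{-k}/(2\log2)$. Moreover, the total
number of nodes in the tree, divided by $n$, converges a.s.\ to a constant $a$,
and
\begin{equation}\label{total}
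a=\frac1{2m(H_{2m}-H_m)}+\frac{1+o(1)}{2m^2\log2}.
\end{equation}
\end{corollary}

Yao's analysis leaves the second term of \eqref{total} undetermined within a
factor 2. The corollary shows that his upper bound is asymptotically sharp. On
level $k$ there are about $(2\log2)^{k-1}$ times as many nodes as the customary
estimate predicts.

The mechanism is as follows. In logarithmic time, a leaf lives for a time
$\log2+O(m^{-1/2})$. Hence neighbouring leaves split almost simultaneously, in
waves, although distant leaves are completely out of phase. In one wave a node
with $m$ children gets $2m$ children, and it splits at once into two nodes with
$m$ children each. This state reproduces itself until the waves break down
locally, which is very unlikely. The main step is to show that the state is
also reached, from any configuration, with a much larger probability. A node in
this state splits when the last of its leaves does, and this delay is the
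maximum of a branching random walk.

\begin{remark}
Waves of leaf splits have been observed in B-trees built by bulk loading
\cite{GSG}, and they underlie the oscillations in \cite{Burns}. For the tree as
a whole they die out as $n\to\infty$. Our results rest on the fact that they
persist locally for ever. The proof uses three standard tools: the
continuous-time embedding of Athreya and Karlin \cite{AK}, a change of measure
along a spine as in \cite{LPP}, and the asymptotics of the maximum of a
branching random walk \cite{Bramson,ABR}.
\end{remark}

\begin{remark}
The convergence to $1/2$ is slow. For $m=100$ the explicit terms of \eqref{d2}
add up to about $142$, while $2m\log2\approx139$. We make no claim for such
small $m$, but the coincidence may explain why the customary estimate has
seemed reasonable.
\end{remark}

\begin{problem}
For fixed $m$ our results cover only the lowest $m^{1/20}$ levels, so they do
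not determine the height of the tree. Is $d_k=(1+o(1))m$ uniformly in
\emph{all} $k\ge2$? It also remains open what happens in the variant where a
node splits on reaching an odd number of children. The halves are then unequal,
and our argument does not apply.
\end{problem}

\section{Preliminaries}\label{Sprep}

We begin with the existence of the limits. This is known
\cite{EZGMW,AFP}, and we include the short argument.

\begin{lemma}\label{Lurn}
Fix $m\ge2$ and $k\ge1$. For each plane tree, the number of nodes on level $k$
having that tree as their subtree, divided by $n$, converges a.s.\ to a
constant.
\end{lemma}

\begin{proof}
After a bounded number of insertions the root is above level $k$. Give each gap
a colour, namely the subtree of its ancestor on level $k$. The numbers of gaps
of the different colours form an urn $X_n$ with bounded random replacements
that add one ball in total. The mean replacement matrix has the form $I+Q$,
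where $Q$ is the generator of a Markov chain on the colours.

Suppose that we insert repeatedly into the leftmost gap. By induction on the
level, all but finitely many of the right halves split off on a given level are
\emph{minimal}, meaning that all their nodes, leaves included, have $m$
children. So the minimal colour can be reached from every colour, and $Q$ has a
unique stationary distribution $\pi$.

The vector $x_n:=X_n/n$ satisfies
$x_{n+1}=x_n+(x_nQ+\xi_{n+1})/(n+1)$, with bounded martingale differences
$\xi_n$. All solutions of $x'=xQ$ in the simplex converge uniformly to $\pi$.
Hence $x_n\to\pi$ a.s., by the standard theory of stochastic approximation
\cite{Benaim}.
\end{proof}

From now on $m$ is sufficiently large, and $C,c$ denote positive absolute
constants that may change from one occurrence to the next.

We pass to continuous time. Start at time $0$ with one leaf having $m$ gaps,
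and let every gap receive a key at rate $1$. The number of gaps is then a Yule
process; multiplied by $e^{-t}$, it converges in $L^1$ to a limit with mean
$m$. Let $\hat N_k(t)$ and $\hat N_k^*(t)$ be the numbers of nodes and of
complete nodes on level $k$ at time $t$. By Lemma~\ref{Lurn}, as $t\to\infty$,
\begin{equation}\label{mean}
e^{-t}\E\hat N_k(t)\to ma_k,\qquad e^{-t}\E\hat N^*_k(t)\to ma_kp_k .
\end{equation}

The leaves that ever exist form an infinite binary tree. We identify those of
generation $j\ge0$, from left to right, with the half-open dyadic subintervals
of $[0,1)$ of length $2^{-j}$, and call them \emph{cells}. A cell $v$ is born
at a time $\beta(v)$, lives for a time $L(v)$, and splits at time
$\tau(v)=\beta(v)+L(v)$. The lifetimes are independent copies of
\[
L=\sum_{i=m}^{2m-1}E_i/i,
\]
where the $E_i$ are independent standard exponential variables. The evolution
of all higher levels is a deterministic function of the lifetimes.

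Comparing moments, we see that $e^{-L}$ has the distribution
$\mathrm{Beta}(m,m)$. Thus $L$ has a density $g$ satisfying
\begin{equation}\label{dens}
g(x)\asymp\sqrt m\,e^{-x}(1-y^2)^{m-1},\qquad y:=2e^{-x}-1,\quad x>0.
\end{equation}
A \emph{tilted} lifetime is a variable with density $2e^{-x}g(x)$. It is
distributed as $\sum_{i=m+1}^{2m}E_i/i$ and has mean $\mu:=H_{2m}-H_m$. Both
ordinary and tilted lifetimes satisfy
\begin{gather}
\E L=\log2+O(1/m),\qquad \Var L=O(1/m),\label{mom}\\
\P\bigl(|L-\log2|>x\bigr)\le Ce^{-cmx^2},\qquad 0\le x\le\tfrac14.\label{tail}
\end{gather}
We also have, by \eqref{dens},
\begin{equation}\label{low}
g(\log2+x)\ge c\sqrt m\,e^{-Cmx^2},\qquad |x|\le\tfrac14 .
\end{equation}

For an integer $N\ge0$, define a probability measure $\P_N$ as follows. Choose
a cell $\omega_N$ of generation $N$ uniformly at random, and let $\omega_j$ be
its ancestor in generation $j\le N$. Given $\omega_N$, the lifetimes are
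independent; those of $\omega_0,\dots,\omega_N$ are tilted and the others are
ordinary. If $F(v)\ge0$ is any function of the cell $v$ and of all the
lifetimes, then directly from the definition,
\[
\E\sum_{v\text{ of generation }j}e^{-\tau(v)}F(v)=\tfrac12\E_jF(\omega_j).
\]
Under $\P_j$, the time $\tau(\omega_j)$ is a sum of $j+1$ independent tilted
lifetimes. Chernoff's bound gives
$\sum_j|\P_j(\tau(\omega_j)\le T)-\mathbf 1\{j\le T/\mu\}|=o(T)$ as
$T\to\infty$, for fixed $m$. Hence, if $0\le F\le1$,
\begin{equation}\label{many}
\E\sum_{v:\,\tau(v)\le T}e^{-\tau(v)}F(v)
=\frac12\sum_{j\le T/\mu}\E_jF(\omega_j)+o(T).
\end{equation}

Finally, we need the following special case of the results of Addario-Berry and
Reed. Put
\begin{equation}\label{bl}
b_\ell:=\sqrt{2\log2}\;\ell-\frac3{2\sqrt{2\log2}}\log\ell .
\end{equation}

\begin{theorem}[\cite{ABR}]\label{TABR}
Attach independent standard normal variables to the vertices in generations
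$0,\dots,\ell$ of the binary tree, where $\ell\ge1$. Let $M_\ell$ be the
largest of their sums along the $2^\ell$ paths from the root. Then
$\P(|M_\ell-b_\ell|>x)\le Ce^{-cx}$ for all $x\ge0$.
\end{theorem}

\section{Proofs}

Throughout this section $k\le m^{1/20}$. We set
\[
w_k:=m^{k-1},\qquad D:=2\lfloor m^{1/5}/2\rfloor,\qquad
\eta:=m^{-3/8},\qquad \zeta:=m^{-1/6}.
\]
Since $m$ is large,
\begin{equation}\label{par}
w_k\le2^{D/8},\qquad 2(D+2)\eta\le\zeta .
\end{equation}

\subsection{Regular nodes}

We identify a node with the interval formed by the cells below it. This
interval is constant during the life of the node, and it is partitioned by the
two halves when the node splits. So two nodes on the same level, whenever they
live, are either disjoint or strictly nested.

Define \emph{$j$-regular} nodes by induction on the level. On level $1$, they
are the cells of generation $j$. A node on a higher level is $j$-regular if, at
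its birth, it has $m$ children and all of them are $j$-regular. A $j$-regular
node on level $k$ is a union of $w_k$ cells of generation $j$. Hence a cell of
generation $j$ lies in at most one such node.

If $I$ is a union of cells of generation $j$, let
\[
t_j(I):=\max\{\tau(v):v\subseteq I\text{ of generation }j\}.
\]
We say that $I$ is \emph{$j$-calm} if every cell of generation $j+1$ in $I$
splits after time $t_j(I)$. This property passes to subsets.

\begin{lemma}\label{Lreg}
Let $V$ be a $j$-regular node.
\begin{enumerate}
\item[(i)] $V$ does not split before some cell of generation $j$ in $V$ splits.
\item[(ii)] If $V$ is $j$-calm, then $V$ splits at time $t_j(V)$, and both its
halves are $(j+1)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the level; both claims are trivial for cells. Let
$U_1,\dots,U_m$ be the children of $V$ at its birth. The node $V$ cannot split
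before one of them does, which gives (i).

If $V$ is $j$-calm, then each $U_i$ splits at time $t_j(U_i)$ into two
$(j+1)$-regular nodes. By (i) and calmness, none of these splits by time
$t_j(V)$. So $V$ reaches $2m$ children exactly at time
$\max_it_j(U_i)=t_j(V)$, and they are then all $(j+1)$-regular.
\end{proof}

We now work under $\P_N$. For $j\le N$, let $R_k(j)$ be the event that
$\omega_j$ lies in a $j$-regular node on level $k$. For $D\le j\le N$, let
$G_j$ be the event that both of the following hold:
\begin{itemize}
\item $\omega_j$ is not among the first $2^{D/2}$ or the last $2^{D/2}$ cells
of generation $j$ in $\omega_{j-D}$;
\item $|L(v)-\log2|\le\eta$ for all cells $v\subseteq\omega_{j-D}$ of
generation at most $j+1$.
\end{itemize}

\begin{lemma}\label{LG}
We have $\P_N(G_j^c)\le4\cdot2^{-D/2}$. Suppose that $G_j$ holds, and let
$I\supseteq\omega_j$ be an interval made of at most $2^{D/2}$ cells of
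generation $j$. Then every cell $v\subseteq I$ of generation
$i\in\{j-1,j,j+1\}$ satisfies
\begin{equation}\label{wave}
\bigl|\tau(v)-\tau(\omega_j)-(i-j)\log2\bigr|\le\zeta .
\end{equation}
In particular $I$ is $j$-calm, and for $j<N$,
\begin{equation}\label{persist}
R_k(j)\cap G_j\subseteq R_k(j+1).
\end{equation}
\end{lemma}

\begin{proof}
The first condition in $G_j$ fails with probability $2\cdot2^{-D/2}$. By
\eqref{tail}, the second fails with probability at most
$C2^{D+2}\exp(-cm^{1/4})\le2^{-D/2}$.

On $G_j$ we have $I\subseteq\omega_{j-D}$. Each of
$\tau(v)-\beta(\omega_{j-D})$ and $\tau(\omega_j)-\beta(\omega_{j-D})$ is then
a sum of at most $D+2$ lifetimes that are within $\eta$ of $\log2$. So
\eqref{wave} follows from \eqref{par}. Since $2\zeta<\log2$, the interval $I$
is $j$-calm. Lemma~\ref{Lreg}(ii) now gives \eqref{persist}.
\end{proof}

\subsection{Creation of regular nodes}

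By \eqref{persist}, regularity is rarely lost. We show next that a wave moving
roughly from left to right creates it, whatever the previous state of level $k$
may be.

Let $k\ge2$. Define the integer $h$ by $16w_k\le2^h<32w_k$, and put
\[
\delta:=h^{3/5}m^{-1/2},\qquad \rho:=3h\delta .
\]
Note that $\log_2m\le h\le Cm^{1/20}\log m$, so $h$ is large and $\rho$ is
small. Let $u$ be a cell of generation $i$. We call the $2^{11}$ cells of
generation $i+11$ in $u$ its \emph{blocks}, and number them
$q=1,\dots,2^{11}$ from left to right. We say that $u$ is \emph{graded} if
\begin{itemize}
\item the lifetime of block $q$ is within $\delta$ of $\log2+q\rho$, for every
$q$;
\item every other cell in $u$ of generation $i,\dots,i+h+1$ has a lifetime
within $\delta$ of $\log2$.
\end{itemize}
By \eqref{tail}, the second condition fails with probability at most
$C2^{h+2}\exp(-ch^{6/5})\le\frac12$. Applying \eqref{low} to each block, we get
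\begin{equation}\label{graded}
\P(u\text{ is graded})\ge\exp(-Cm\rho^2)\ge\exp\bigl(-Ch^{16/5}\bigr).
\end{equation}

\begin{lemma}\label{Lforce}
Let $i\ge D$ and $i':=i+h+2\le N$. Suppose that $R_{k-1}(i)$ and
$G_i,\dots,G_{i'-1}$ hold, and that $\omega_i$ is graded. Then an $i'$-regular
node on level $k$, contained in $\omega_i$, is born before any cell of
generation $i'$ in $\omega_i$ splits.
\end{lemma}

\begin{proof}
We divide the argument into three steps.

\smallskip
\emph{Step 1: the level below.}
Let $U$ be the $i$-regular node on level $k-1$ that contains $\omega_i$. For
$i\le l<i'$, it consists of at most $w_k2^{h+1}\le64w_k^2\le2^{D/2}$ cells of
generation $l$. Hence $U$ is $l$-calm, by Lemma~\ref{LG}. By
Lemma~\ref{Lreg}, for each $l\in[i,i']$ the interval $U$ is partitioned into
$l$-regular nodes on level $k-1$, which we call \emph{$l$-units}. For $l<i'$,
each $l$-unit $I$ splits at time $t_l(I)$ into two $(l+1)$-units, and none of
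the $(l+1)$-units splits until after time $t_l(U)$.

Put $j:=i+h$. Just after time $t_{j-1}(U)$, the living nodes on level $k-1$ in
$U$ are exactly the $j$-units. Let $V$ be the node on level $k$ that contains
the midpoint of $\omega_i$ at that time. The length of $\omega_i$ is at least
that of $16m$ of the $j$-units, while $V$ has fewer than $2m$ children. So
$V\subset\omega_i$, and its children are $j$-units. In particular
$V\ne[0,1)$, so $V$ was created by a split and has at least $m$ children. Write
their number as $2m-s$, where $1\le s\le m$.

\smallskip
\emph{Step 2: the order of the splits.}
Let $l\in\{j,j+1\}$. A cell of generation $l$ in block $q$ splits within
$(h+2)\delta$ of the time $\beta(\omega_i)+(l-i+1)\log2+q\rho$. Since
$\rho>2(h+2)\delta$, cells of generation $l$ in different blocks split in order
from left to right.

A block consists of fewer than $w_k/64$ cells of generation $j$. It is
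therefore shorter than $m/32$ consecutive $l$-units. Put
$r:=\lfloor m/10\rfloor$. If the positions of two $l$-units in $\omega_i$
differ by at least $r$, then they meet no common block, and the left one splits
first. This has the following consequence for any row of consecutive $l$-units
in $\omega_i$, numbered $1,2,\dots$ from the left:
\begin{equation}\label{order}
\parbox{0.8\textwidth}{when exactly $x$ units of the row have split, all those
in positions $\le x-r$ have split, and none in a position $\ge x+r$ has.}
\end{equation}

\smallskip
\emph{Step 3: two waves.}
The node $V$ splits when $s$ of its $j$-units have split.

Suppose first that $2s+r\le m$. The last $m$ of these units occupy the
positions from $m-s+1$ onwards, and $m-s+1\ge s+r$. By \eqref{order}, none of
them has split. So the right half of $V$ is $j$-regular. Applying
Lemma~\ref{Lreg}(ii) twice, we obtain a $(j+2)$-regular node by time
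$t_{j+1}(U)$.

Suppose instead that $2s+r>m$, and let $V'$ be the left half of $V$. By
\eqref{order}, when $V$ splits, its row of children begins with at least
$2(s-r)>m-3r$ of the $(j+1)$-units. So at most $3r$ of the children of $V'$ are
$j$-units. Since $m+3r<2m$, the node $V'$ is still alive at time $t_j(U)$. It
then has at most $m+3r$ children, all of them $(j+1)$-units. It splits when
$s'$ of these have split, for some $s'$ with $m-3r\le s'\le m$. By
\eqref{order}, the first $s'-r\ge m/2$ of them have split at that moment. Hence
the first $m$ children of $V'$ are then $(j+2)$-units, and the left half of
$V'$ is $(j+2)$-regular. It is born by time $t_{j+1}(U)$.

In both cases the lemma follows, since $j+2=i'$ and $U$ is $(j+1)$-calm.
\end{proof}

\begin{proposition}\label{Preg}
For $1\le k\le m^{1/20}$ there exists $j_k$, depending on $m$, such that
\[
\P_N\bigl(R_k(j)^c\bigr)\le k\,2^{-D/3}\qquad\text{whenever }N\ge j\ge j_k .
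\]
\end{proposition}

\begin{proof}
The event $R_1(j)$ always holds. Let $k\ge2$, and assume the result for $k-1$.
Let $\cF_i$ be the $\sigma$-field generated by $\omega_i$ and by the lifetimes
of all cells that are not contained in $\omega_i$. These $\sigma$-fields
increase with $i$.

For $i'=i+h+2\le N$, we define a target cell $\kappa_i\subset\omega_i$ of
generation $i'$. Consider the modified tree process in which the cells of
generation $i'$ in $\omega_i$ never split. If it ever has an $i'$-regular node
on level $k$ inside $\omega_i$, take the first such node to be born (the
leftmost, in case of a tie), and let $\kappa_i$ be its leftmost cell of
generation $i'$. Otherwise let $\kappa_i$ be the leftmost cell of generation
$i'$ in $\omega_i$. Put
\[
A_i:=\{\omega_i\text{ is graded and }\omega_{i'}=\kappa_i\}.
\]
The cell $\kappa_i$ is determined by $\cF_i$ and the lifetimes of generations
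$i,\dots,i'-1$ in $\omega_i$. Hence $A_i\in\cF_{i'}$.

Given $\cF_i$, the joint law of $\omega_{i'}$ and these lifetimes has density
$\prod_{l=i}^{i'-1}e^{-L(\omega_l)}$ with respect to the product of counting
measure and the law of independent ordinary lifetimes. When $\omega_i$ is
graded, each of the lifetimes is at most $1$. So \eqref{graded} yields
\begin{equation}\label{success}
\P_N(A_i\mid\cF_i)\ge e^{-h-2}\exp\bigl(-Ch^{16/5}\bigr)\ge\exp(-m^{1/6}),
\end{equation}
where we used $h^{16/5}\le Cm^{4/25}\log^4m$.

The modified process agrees with the true one until a cell of generation $i'$
in $\omega_i$ splits. Under the hypotheses of Lemma~\ref{Lforce}, the node used
to define $\kappa_i$ is born before that time, so it is an $i'$-regular node of
the true process. Thus
\begin{equation}\label{create}
R_{k-1}(i)\cap G_i\cap\dots\cap G_{i'-1}\cap A_i\subseteq R_k(i').
\end{equation}

Let $B:=\lceil D\exp(m^{1/6})\rceil$, $J:=B(h+2)$ and $j_k:=j_{k-1}+J+D$. For
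$N\ge j\ge j_k$, consider the $B$ generations $i=j-J+b(h+2)$ with $0\le b<B$.
By \eqref{success} and successive conditioning, the probability that none of
the corresponding events $A_i$ occurs is at most $e^{-D}$. Suppose that one of
them occurs, and that $R_{k-1}(j-J)$ and $G_{j-J},\dots,G_{j-1}$ hold. Then
\eqref{persist} for level $k-1$, followed by \eqref{create} and by
\eqref{persist} for level $k$, shows that $R_k(j)$ holds. Consequently,
\[
\P_N\bigl(R_k(j)^c\bigr)\le(k-1)2^{-D/3}+4J\,2^{-D/2}+e^{-D}.
\]
Since $J\le\exp(2m^{1/6})$ and $D\sim m^{1/5}$, the last two terms add up to at
most $2^{-D/3}$.
\end{proof}

\subsection{Counting nodes}

Let $k\ge2$. For $j>D$, define under $\P_j$ the event
\[
K_j:=R_k(j-1)\cap G_{j-1}\cap G_j .
\]
By Lemma~\ref{LG} and Proposition~\ref{Preg}, for all large $j$,
\begin{equation}\label{Kj}
\P_j(K_j^c)\le2^{-D/4}.
\end{equation}
Call a cell $v$ of generation $j>D$ \emph{good} if $K_j$ holds when
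$\omega_j=v$. Call all other cells \emph{bad}.

A good cell $v$ lies in a $(j-1)$-regular node $V'$ on level $k$. By Lemmas
\ref{Lreg} and~\ref{LG}, this node splits at time $t_{j-1}(V')$, and the half
$V(v)$ that contains $v$ is $j$-regular and splits at time $t_j(V(v))$. Define
the \emph{delay}
\[
\Delta(v):=t_j(V(v))-\tau(v).
\]
Applying \eqref{wave} with $I=V'$, we see that $0\le\Delta(v)\le\zeta$ and that
$V(v)$ is born by time $\tau(v)-\log2+\zeta$. Moreover, the leaves below $V(v)$
are precisely its $w_k$ cells of generation $j$ at all times in the interval
\begin{equation}\label{window}
\bigl(\tau(v)-\log2+\zeta,\ \tau(v)-\zeta\bigr).
\end{equation}
So $V(v)$ is complete during \eqref{window}. We write
$\Delta:=\Delta(\omega_j)$ on $K_j$.

\begin{lemma}\label{Lcount}
We have $ma_1=1/(2\mu)$, and for $2\le k\le m^{1/20}$,
\begin{equation}\label{count}
\liminf_{j\to\infty}\E_j\bigl(e^{-\Delta};K_j\bigr)
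\le\frac{w_ka_k}{a_1}
\le\limsup_{j\to\infty}\E_j\bigl(e^{-\Delta};K_j\bigr)+2^{1-D/8}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_k(T)$ be the sum of $e^{-t}$ over all times $t\le T$ at which a node on
level $k$ splits. Each split increases $\hat N_k$ by one. Integration by parts
and \eqref{mean} therefore give $\E S_k(T)/T\to ma_k$. For $k=1$, compare this
with \eqref{many} for $F=1$. We obtain $ma_1=1/(2\mu)$, which is \eqref{yao}.

Let $k\ge2$, and put
\[
S^{\mathrm g}(T):=\frac1{w_k}\sum_{v\text{ good},\ \tau(v)\le T}
e^{-\tau(v)-\Delta(v)},\qquad
S^{\mathrm b}(T):=\sum_{v\text{ bad},\ \tau(v)\le T}e^{-\tau(v)} .
\]
We claim that
\begin{equation}\label{sandwich}
S^{\mathrm g}(T-1)\le S_k(T)\le S^{\mathrm g}(T)+2S^{\mathrm b}(T).
\end{equation}
The first inequality holds because $V(v)$ splits at time
$\tau(v)+\Delta(v)\le\tau(v)+1$, and a given node equals $V(v)$ for at most
$w_k$ cells $v$.

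For the second, note that every split on level $k$ is triggered by the split of
a cell $v$ at the same time. The splits triggered by bad cells contribute at
most $S^{\mathrm b}(T)$. If $v$ is good, of generation $j$ say, then the node
that splits is $V=V(v)$, because this node is alive just before time $\tau(v)$.
Share its term $\exp(-t_j(V))$ equally among the $w_k$ cells $v'$ of generation
$j$ in $V$. All of them have $\tau(v')\le t_j(V)\le T$. A good cell $v'$
receives exactly its term in $S^{\mathrm g}(T)$, and a bad one receives at most
$e^{-\tau(v')}$. No cell receives a share from two nodes. This proves
\eqref{sandwich}.

Take expectations in \eqref{sandwich}, apply \eqref{many}, divide by $T$ and
let $T\to\infty$. Since $ma_1=1/(2\mu)$, this gives \eqref{count} with the
error term $2w_k\limsup_j\P_j(K_j^c)$. By \eqref{par} and \eqref{Kj}, the error
is at most $2^{1-D/8}$.
\end{proof}

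It remains to evaluate the delay. Put $\sigma:=(2m)^{-1/2}$, and define the
integer $\ell=\ell_k$ by $2^{\ell+1}\le w_k<2^{\ell+2}$. Thus
\begin{equation}\label{ell}
\ell=(k-1)\log_2m+O(1)=O\bigl(m^{1/20}\log m\bigr).
\end{equation}

\begin{lemma}\label{Ldelay}
For $2\le k\le m^{1/20}$ and all sufficiently large $j$,
\[
\E_j\bigl(e^{-\Delta};K_j\bigr)=1-\sigma b_\ell+O(\sigma).
\]
\end{lemma}

\begin{proof}
For a cell $u$ of generation $j-\ell$, let
\[
M(u):=t_j(u)-\beta(u)-(\ell+1)\log2 .
\]
This is the maximum, over $2^\ell$ paths, of a sum of $\ell+1$ variables of the
form $L-\log2$.

We first consider ordinary lifetimes. Let $Z$ be standard normal and let $\chi$
be an independent chi-square variable with $2m$ degrees of freedom. Then
$Y:=Z/\sqrt{Z^2+\chi}$ has a density proportional to $(1-y^2)^{m-1}$. So we may
represent each lifetime as $L=\log2-\log(1-Y)$. Write
$L=\log2+\sigma Z+\varepsilon$. If $|Z|\le m^{1/10}$ and
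$|\chi-2m|\le m^{3/5}$, then $\varepsilon=O(m^{-4/5})$. These conditions fail
with probability at most $C\exp(-cm^{1/5})$, and $\E\varepsilon^8\le C$. Taking
the maximum over the fewer than $2^{\ell+1}$ cells involved in $M(u)$, we get
by the Cauchy--Schwarz inequality and \eqref{ell}
\[
\E\max|\varepsilon|^4\le Cm^{-16/5}+C2^{\ell+1}\exp(-cm^{1/5})\le Cm^{-16/5}.
\]
Since $(\ell+1)m^{-4/5}=O(\sigma)$, Theorem~\ref{TABR} implies
\begin{equation}\label{M4}
\E|M(u)-\sigma b_\ell|^4=O(\sigma^4).
\end{equation}

Now work under $\P_j$, conditionally on $\omega_j$, and put
$u_0:=\omega_{j-\ell}$. For $u\ne u_0$, the lifetimes involved in $M(u)$ are
ordinary. For $u=u_0$, exactly $\ell+1$ of them are tilted. The density of
their law with respect to the ordinary law has second moment
$(1+1/(2m+1))^{\ell+1}\le2$. By \eqref{M4} and the Cauchy--Schwarz inequality,
in both cases
\begin{equation}\label{M2}
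\E_j\bigl(|M(u)-\sigma b_\ell|^2\mid\omega_j\bigr)=O(\sigma^2).
\end{equation}

Let $\cU$ be the set of cells of generation $j-\ell$ whose positions differ
from that of $u_0$ by at most $4$. Let $\Lambda$ be the number of generations
from $u_0$ back to the last common ancestor of $\cU$. Since $u_0$ is uniformly
distributed, $\P_j(\Lambda>x)\le8\cdot2^{-x}$ for integers $x\ge0$. For
$u\in\cU$, the difference $\beta(u)-\beta(u_0)$ is a difference of two sums
with the same number, at most $\Lambda$, of lifetimes. By \eqref{mom}, its
conditional $L^2$ norm given $\omega_j$ is $O(\Lambda\sigma)$. Together with
\eqref{M2}, this shows that
\[
\Xi:=\sum_{u\in\cU}\Bigl(|\beta(u)-\beta(u_0)|+|M(u)-\sigma b_\ell|\Bigr)
\]
satisfies $\E_j\Xi^2=O(\sigma^2)$.

On $K_j$, the node $V(\omega_j)$ is an interval of $w_k$ cells of generation
$j$ that contains $\omega_j$. Its position depends on the lifetimes in a
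complicated way. However, by the choice of $\ell$, it always contains a member
of $\cU$ and is covered by the members of $\cU$. Hence
\[
\min_{u\in\cU}t_j(u)\le t_j(V(\omega_j))\le\max_{u\in\cU}t_j(u).
\]
Put $\Gamma:=\tau(\omega_j)-\beta(u_0)-(\ell+1)\log2$. It follows that on
$K_j$,
\[
|\Delta-\sigma b_\ell+\Gamma|\le\Xi .
\]
By \eqref{mom}, $\E_j\Gamma=O(\ell/m)=O(\sigma)$ and
$\E_j\Gamma^2=O(\ell/m)$. Using \eqref{Kj} and the Cauchy--Schwarz inequality
to remove the restriction to $K_j$, we find
\[
\E_j(\Delta;K_j)=\sigma b_\ell+O(\sigma),\qquad
\E_j(\Delta^2;K_j)=O(\sigma^2\ell^2)=O(\sigma).
\]
The lemma follows from $e^{-\Delta}=1-\Delta+O(\Delta^2)$ and \eqref{Kj}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}, and of Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T1}]
For every good cell $v$, the node $V(v)$ is complete during the interval
\eqref{window}. Each node arises from at most $w_k$ cells. Integrating $e^{-t}$
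over \eqref{window}, we obtain
\[
\int_0^Te^{-t}\hat N_k^*(t)\,dt\ge\frac{2e^{-\zeta}-e^{\zeta}}{w_k}
\sum_{v\text{ good},\ \tau(v)\le T}e^{-\tau(v)} .
\]
Take expectations, divide by $T$, and use \eqref{mean}, \eqref{many} and
\eqref{Kj}. This gives
\[
ma_kp_k\ge\frac{(2e^{-\zeta}-e^{\zeta})(1-2^{-D/4})}{2\mu w_k}
=\bigl(1-O(\zeta)\bigr)\frac{ma_1}{w_k}.
\]
Since $d_2,\dots,d_k\ge m$, we have $a_k\le a_1/w_k$. Hence
$p_k\ge1-O(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemmas \ref{Lcount} and \ref{Ldelay},
$w_ka_k/a_1=1-\sigma b_\ell+O(\sigma)$. Since $(\sigma b_\ell)^2=O(\sigma)$, we
may take logarithms. Inserting \eqref{bl} and \eqref{ell}, we get, uniformly
for $2\le k\le m^{1/20}$,
\begin{equation}\label{final}
\log\frac{a_1}{m^{k-1}a_k}
=\frac{(k-1)\log m-\frac34\log\bigl((k-1)\log m\bigr)+O(1)}{\sqrt{m\log2}} .
\end{equation}
For $k=2$, the left-hand side is $\log(d_2/m)$. For $k\ge3$, we subtract
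\eqref{final} for $k-1$ from \eqref{final} for $k$, and obtain
\[
\log\frac{d_k}m=\frac{\log m+O(1)}{\sqrt{m\log2}} .
\]
Exponentiating adds only an error $O(m^{-1}\log^2m)$, and \eqref{d2} and
\eqref{dk} follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Theorem \ref{T2} gives $(d_k-1)/(2m-2)\to1/2$. The right-hand side of
\eqref{final} tends to $0$ uniformly, so $a_k\sim a_1m^{1-k}$, and
$a_1\sim1/(2m\log2)$ by \eqref{yao}.

A node on level $k$ below the root has at least $m^k$ gaps below it. So, apart
from the root, there are at most $2nm^{-K-1}$ nodes above level $K$. Hence the
total number of nodes divided by $n$ converges a.s.\ to
$a=\sum_{k\ge1}a_k$. Finally, $\sum_{k\ge3}a_k\le a_2/(m-1)$, and therefore
$a=a_1+(1+O(1/m))a_2$. This is \eqref{total}.
\end{proof}

\end{document}
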